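\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\let\epsilon=\varepsilon

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}

\numberwithin{equation}{section}

\title[Observability from small balls]{A Short Proof of Schr\"odinger Observability from Small Balls on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Z.~Tao's observability estimates for the Schr\"odinger equation on $\mathbb{R}^2/\mathbb{Z}^2$ from a ball of radius $\epsilon$. High frequencies are handled by one explicit Gaussian weight, and low frequencies by a linear recurrence. The recurrence also extends the result to every positive time.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbb{T}^2=\mathbb{R}^2/\mathbb{Z}^2$ and $\Omega_\epsilon=B(0,\epsilon)\subset\mathbb{T}^2$. This note gives short proofs of the two main results of Tao \cite{Tao}.

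\begin{thm}[Semiclassical estimate]\label{thm1}
Given $\delta>0$, there is $\epsilon_0>0$ such that whenever $0<\epsilon<\epsilon_0$, $0<h<\epsilon^{3+\delta}$ and $u\in H^2(\mathbb{T}^2)$,
$$\|u\|_{L^2(\mathbb{T}^2)}\leq \epsilon^{-2}\|u\|_{L^2(\Omega_\epsilon)}+\epsilon^{-2}h^{-2}\|(-h^2\Delta-1)u\|_{L^2(\mathbb{T}^2)}.$$
\end{thm}

This contains \cite[Theorem 1]{Tao}, which assumes $h<\epsilon^{16+\delta}$ and has $C\epsilon^{-4}$ and $C\epsilon^{-2}$ in place of our two factors $\epsilon^{-2}$. The next statement is \cite[Theorem 2]{Tao}.

\begin{thm}[Classical estimate]\label{thm2}
There is an absolute constant $C$ such that for $0<\epsilon<1/e$ and $u_0\in L^2(\mathbb{T}^2)$,
$$\|u_0\|_{L^2(\mathbb{T}^2)}^2\leq C_{\Omega_\epsilon}\int_0^{\frac{1}{2\pi}}\|e^{it\Delta}u_0\|_{L^2(\Omega_\epsilon)}^2\,dt,
\qquad C_{\Omega_\epsilon}=\exp\exp\frac{C\log\epsilon^{-1}}{\log\log\epsilon^{-1}}.$$
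\end{thm}

The proof of Theorem \ref{thm1} quotes no results. The proof of Theorem \ref{thm2} quotes only the classical divisor bound for lattice points on a circle, which \cite{Tao} also uses.

Tao expected the same dependence on $\epsilon$ for every observation time. Our low frequency argument gives this as a by-product, which is not needed for the first two theorems.

\begin{thm}\label{thm3}
For each $T>0$ there is a constant $K_T$, independent of $\epsilon$, such that Theorem \ref{thm2} holds with $\int_0^{1/2\pi}$ replaced by $K_T\int_0^T$.
\end{thm}

\subsection{Historical Remark}
Observability from open subsets of flat tori goes back to Haraux \cite{Ha}, Jaffard \cite{Jaf} and Komornik \cite{Ko}, and for eigenfunctions to Zygmund \cite{Zy} and Connes \cite{Co}. Tao made the constant explicit by quantifying the semiclassical method of \cite{BuZw,BBZ}. His proof uses pseudodifferential calculus, propagation estimates, a division into rational and irrational directions, and the Nazarov--Tur\'an inequality \cite{Na}. Le Balc'h--Yu \cite{LY} treat small times in all dimensions. On $\mathbb{T}^2$ their constant has the form $C\exp\exp(C(\epsilon T)^{-C'})$.

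The shortest earlier arguments we know use the observation of Jarn\'ik \cite{Jar} that three lattice points on a large circle cannot be close together. Germain--Moyano--Zhu \cite{GMZ} proved Proposition \ref{high} below, up to a constant factor, using cluster decompositions and Nazarov--Tur\'an type inequalities. They also pointed out the passage from eigenfunctions to resolvent and evolution estimates that we use in Section \ref{semi} and in \eqref{time}. So the improved exponents in Theorem \ref{thm1} already follow from their work.

Burq--Germain--Sorella--Zhu \cite[Section 4]{BGSZ}, following Zygmund and Bourgain--Rudnick, give a short proof for eigenfunctions without tracking the constant. They split the circle into clusters, study the resulting $2\times2$ blocks, and bound the interactions between clusters by the divisor bound or by Zygmund's argument. Their low frequency step is qualitative.

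We keep Jarn\'ik's observation and simplify the analysis in two places.
\begin{itemize}
\item At high frequency, a weight with an explicit Fourier transform reduces the problem to one row sum. No cluster decomposition, cutoff function, divisor bound or Tur\'an type inequality is needed. Weights that are negative outside the observed set come from Ingham's method \cite{In,KL}, and the row sum is the usual Gershgorin bound.
\item At low frequency, we replace Nazarov's theorem by the linear recurrence satisfied by an exponential sum. This recurrence is classical in Tur\'an's method \cite{Tu}. Used along rays, it compares the $L^2$ norms on concentric discs in one step.
\end{itemize}
Theorem \ref{thm3} relies on the sparseness of sums of two squares. Tenenbaum--Tucsnak \cite{TT} used such sparseness for fast boundary observation in rectangles.

\medskip
\noindent\textbf{Notation.} We regard functions on $\mathbb{T}^2$ as periodic functions on $\mathbb{R}^2$, and write $\|\cdot\|$ for the norm of $L^2(\mathbb{T}^2)$. Put $e_k(x)=e^{2\pi ik\cdot x}$ and $S_n=\{k\in\mathbb{Z}^2:|k|^2=n\}$ for integers $n\geq0$. Let $\Pi_n$ be the orthogonal projection onto the span of $\{e_k:k\in S_n\}$, on which $-\Delta=4\pi^2n$.

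\section{Estimate for eigenfunctions}

\begin{prop}\label{high}
Let $\delta>0$, and let $\epsilon$ be small depending on $\delta$. If $R=\sqrt n\geq\epsilon^{-3-\delta}$ and $v=\sum_{k\in S_n}c_ke_k$, then
$$\|v\|\leq\epsilon^{-2}\|v\|_{L^2(\Omega_\epsilon)}.$$
\end{prop}

\begin{proof}
Consider the following function on $\mathbb{R}^2$ and its Fourier transform $\hat\psi(\xi)=\int e^{-2\pi ix\cdot\xi}\psi(x)\,dx$:
$$\psi(x)=(3-\pi|x|^2)e^{-\pi|x|^2},\qquad \hat\psi(\xi)=(2+\pi|\xi|^2)e^{-\pi|\xi|^2}.$$
We have $\psi\leq3$ everywhere and $\psi\leq0$ outside the unit disc. Also $\hat\psi(0)=2$, and $0<\hat\psi(\xi)\leq2e^{-\pi|\xi|^2/2}$ because $2+s\leq2e^{s/2}$. Using $2|c_jc_k|\leq|c_j|^2+|c_k|^2$, we obtain
\begin{equation}\label{row}
\begin{split}
3\|v\|_{L^2(\Omega_\epsilon)}^2&\geq\int_{\mathbb{R}^2}\psi(x/\epsilon)|v(x)|^2\,dx
=\epsilon^2\sum_{j,k\in S_n}\hat\psi(\epsilon(k-j))\,c_j\overline{c_k}\\
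&\geq2\epsilon^2\sum_{k\in S_n}|c_k|^2\Big(1-\sum_{j\in S_n\setminus\{k\}}e^{-\pi\epsilon^2|j-k|^2/2}\Big).
\end{split}
\end{equation}

Fix $k\in S_n$. At most one $j\in S_n\setminus\{k\}$ satisfies $|j-k|<R^{1/3}$. Indeed, two such points $j,l$ would form with $k$ a lattice triangle of circumradius $R$ and area $A\geq\frac12$, giving
$$2R\leq4RA=|j-k|\,|l-k|\,|j-l|<2R.$$
The exceptional $j$, if there is one, has $|j-k|\geq1$. Each vertical line meets $S_n$ at most twice, so $\#S_n\leq6R$. Hence the inner sum in \eqref{row} is at most
$$e^{-\pi\epsilon^2/2}+6R\,e^{-\epsilon^2R^{2/3}}.$$
By hypothesis $\epsilon^2R^{2/3}\geq R^\gamma$ with $\gamma=\frac23-\frac2{3+\delta}>0$. So for small $\epsilon$ the second term is at most $R^{-1}\leq\epsilon^3$. Since $\pi>3$, the bracket in \eqref{row} is then at least $\frac32\epsilon^2$ for small $\epsilon$. Thus $\|v\|_{L^2(\Omega_\epsilon)}^2\geq\epsilon^4\|v\|^2$.
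\end{proof}

The eigenfunctions $\sin(2\pi x_1)e^{2\pi imx_2}$, $m\in\mathbb{Z}$, show that the power $\epsilon^{-2}$ cannot be improved.

\section{Proof of the semiclassical estimate}\label{semi}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $n$ be an integer nearest to $(2\pi h)^{-2}$, and write $u=v+w$ with $v=\Pi_nu$. The operator $-\Delta-h^{-2}$ multiplies $e_k$ by $4\pi^2(|k|^2-(2\pi h)^{-2})$. This number has modulus at least $2\pi^2$ when $k\notin S_n$, so
$$2\pi^2\|w\|\leq h^{-2}\|(-h^2\Delta-1)u\|.$$
For small $\epsilon$ we have $\sqrt n\geq\epsilon^{-3-\delta/2}$. Proposition \ref{high}, with $\delta/2$ in place of $\delta$, gives
$$\|u\|\leq\epsilon^{-2}\|u-w\|_{L^2(\Omega_\epsilon)}+\|w\|\leq\epsilon^{-2}\|u\|_{L^2(\Omega_\epsilon)}+2\epsilon^{-2}\|w\|.$$
The two displays prove the theorem.
\end{proof}

\section{Classical observability}

Since $e^{it\Delta}u_0=\sum_ne^{-4\pi^2int}\Pi_nu_0$, Parseval's identity in $t$ gives
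\begin{equation}\label{time}
\int_0^{\frac1{2\pi}}\|e^{it\Delta}u_0\|_{L^2(\Omega_\epsilon)}^2\,dt=\frac1{2\pi}\sum_{n\geq0}\|\Pi_nu_0\|_{L^2(\Omega_\epsilon)}^2.
\end{equation}
So it suffices to treat each eigenspace separately. Proposition \ref{high} covers large $n$.

\subsection{Low frequency estimate}

\begin{lem}\label{rec}
Let $g(t)=\sum_\lambda b_\lambda e^{2\pi i\lambda t}$ be a finite sum with real frequencies, and let $a>0$. If the numbers $e^{2\pi i\lambda a}$ take at most $N$ distinct values, then for all $t\in\mathbb{R}$,
$$|g(t)|\leq\sum_{\ell=1}^N\binom N\ell|g(t-\ell a)|.$$
\end{lem}

\begin{proof}
Let $z_1,\dots,z_N$ be complex numbers of modulus one that include these values, and let $\tau g(t)=g(t-a)$. The operator $(1-z_1\tau)\cdots(1-z_N\tau)$ kills each term of $g$. Its constant coefficient is $1$, and the coefficient of $\tau^\ell$ has modulus at most $\binom N\ell$.
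\end{proof}

\begin{prop}\label{low}
If $v$ is a linear combination of at most $N$ of the functions $e_k$, where $N\geq1$, and $0<\epsilon<1/e$, then
$$\|v\|\leq\epsilon^{-5N^2}\|v\|_{L^2(\Omega_\epsilon)}.$$
\end{prop}

\begin{proof}
For $x\in\mathbb{R}^2$, apply Lemma \ref{rec} to $g(t)=v(tx)$ with $t=1$ and $a=\frac1{2N}$:
$$|v(x)|\leq\sum_{\ell=1}^N\binom N\ell\Big|v\Big(\big(1-\tfrac{\ell}{2N}\big)x\Big)\Big|.$$
The dilation factors lie between $\frac12$ and $\theta=1-\frac1{2N}$. Let $M(r)$ be the $L^2$ norm of $v$ on the disc $B(0,r)\subset\mathbb{R}^2$. Taking norms and changing variables, we get
$$M(r)\leq2\cdot2^NM(\theta r)\leq4^NM(\theta r).$$
Iterate this $m=\lceil2N\log\epsilon^{-1}\rceil$ times, starting from $r=1$. Since $\theta^m\leq\epsilon$ and $m\leq3N\log\epsilon^{-1}$,
\[
\|v\|\leq M(1)\leq4^{Nm}M(\epsilon)\leq\epsilon^{-5N^2}M(\epsilon).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
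We may assume that $\epsilon$ is small. The remaining values follow by shrinking the ball and increasing $C$, because $\log\epsilon^{-1}/\log\log\epsilon^{-1}\geq e$.

Let $N=\max\{\#S_n:0\leq n\leq\epsilon^{-8}\}$. The divisor function $d$ satisfies $\#S_n\leq4d(n)$ for $n\geq1$, and $\log d(n)=O(\log n/\log\log n)$ as $n\to\infty$ \cite[Theorems 278 and 317]{HaWr}. Therefore
$$\log N=O\Big(\frac{\log\epsilon^{-1}}{\log\log\epsilon^{-1}}\Big).$$
Use Proposition \ref{low} for $n\leq\epsilon^{-8}$, and Proposition \ref{high} with $\delta=1$ for $n>\epsilon^{-8}$. In both cases
$$\|\Pi_nu_0\|^2\leq\epsilon^{-10N^2}\|\Pi_nu_0\|_{L^2(\Omega_\epsilon)}^2.$$
Summing over $n$ and using \eqref{time} proves the estimate with constant $2\pi\epsilon^{-10N^2}$. The double logarithm of this constant is $2\log N+\log\log\epsilon^{-1}+O(1)$, which has the required size.
\end{proof}

\subsection{Short time estimate}

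\begin{proof}[Proof of Theorem \ref{thm3}]
If a prime $p\equiv3\pmod4$ divides $k_1^2+k_2^2$, then it divides both $k_1$ and $k_2$. Hence $|k|^2$ misses $p-1$ residue classes modulo $p^2$. Let $P$ be a finite set of such primes and $q=\prod_{p\in P}p^2$. By the Chinese remainder theorem, the numbers $|k|^2$ occupy at most
$$N=q\prod_{p\in P}\Big(1-\frac{p-1}{p^2}\Big)$$
classes modulo $q$. By Dirichlet's theorem the sum of $1/p$ over primes $p\equiv3\pmod4$ diverges. So we can choose $P$, depending only on $T$, with $N/q\leq2\pi T$.

By density we may take $u_0$ to be a trigonometric polynomial. Put
$$g(s,x)=(e^{is\Delta/2\pi}u_0)(x)=\sum_ne^{-2\pi ins}\,\Pi_nu_0(x),$$
and let $I(m)$ be the norm of $g$ in $L^2((0,\frac mq)\times\Omega_\epsilon)$. Apply Lemma \ref{rec} in the variable $s$ with $a=1/q$. For integers $m\geq N$, it bounds the norm of $g$ on $(\frac mq,\frac{m+1}q)\times\Omega_\epsilon$ by $(2^N-1)I(m)$. Thus $I(m+1)\leq2^NI(m)$, and so $I(q)\leq2^{Nq}I(N)$. With $s=2\pi t$ this gives
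$$\int_0^{\frac1{2\pi}}\|e^{it\Delta}u_0\|_{L^2(\Omega_\epsilon)}^2\,dt\leq4^{Nq}\int_0^T\|e^{it\Delta}u_0\|_{L^2(\Omega_\epsilon)}^2\,dt,$$
so we may take $K_T=4^{Nq}$.
\end{proof}

\end{document}
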